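# Recognizing Proper Tree-Graphs via Forced Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a tree $T$, a proper $T$-graph is the intersection graph of subtrees of a subdivision of $T$, none of which contains another. Chaplick, Golovach, Hartmann, and Knop (IPEC 2020) showed that an $n$-vertex graph can be tested for this property, and a representation found, in $2^{O(t^2\log t)}\cdot n^3$ time, where $t=|V(T)|$. We give a short, self-contained proof of their theorem, which also lowers the running time to $2^{O(t\log t)}\cdot n^3$. After a simple treatment of the components, all but $O(t)$ edges of the clique tree we seek lie in every clique tree of the graph. We guess how the remaining edges are arranged and find their ends with a single greedy rule.

## 1 Introduction

Interval graphs are the intersection graphs of subpaths of a path, and chordal graphs are the intersection graphs of subtrees of a tree [8]. Fixing the shape of the host gives a scale of classes between the two. Following Biró, Hujter, and Tuza [3], a graph is an *$H$-graph* if it is the intersection graph of connected node sets, called *models*, in a subdivision of $H$. It is a *proper $H$-graph* if the models can be chosen so that none contains another. These classes were introduced in work on Hamiltonicity problems [5], and the proper $K_2$-graphs are the proper interval graphs.

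For a fixed tree $T$, the $T$-graphs can be recognized in polynomial time [7]. With $T$ part of the input the problem is NP-complete [10], and the same holds for proper $T$-graphs, as noted in [6]. The main result of Chaplick, Golovach, Hartmann, and Knop [6] is that recognizing proper $T$-graphs is fixed-parameter tractable in $|V(T)|$. Later work gave an isomorphism test for proper $T$-graphs, based on a bounded set of candidate cliques for the branching nodes [1], and built on [1, 6] to treat unicyclic hosts [2].

The proof in [6] first passes to *compact representations*, which are clique trees with a relaxed properness condition. It then classifies triples of maximal cliques, derives guards and chains from them, and guesses a layout of the chains. Finally it normalizes a representation bottom-up, using an ordering of several roots and a potential at each branching node.

**Our Contribution.** We give a simpler proof of the main theorem of [6], with a better dependence on $t$.

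**Theorem 1.** *Given a graph $G$ on $n$ vertices and a tree $T$ on $t$ nodes, one can decide in $2^{O(t\log t)}\cdot n^3$ time whether $G$ is a proper $T$-graph and, if it is, construct a proper $T$-representation.*

The proof has three steps.

In Section 3 we reduce the problem to finding a compact representation.

In Subsection 4.1 we call two maximal cliques a *forced* pair if no third one contains their intersection. A compact representation has only $O(t)$ edges that are not forced. It therefore consists of $O(t)$ paths, which can be read off an arbitrary clique tree $K_0$, and $O(t)$ further edges. This replaces the analysis of triples, guards, and chains.

In Subsections 4.2 and 4.3 we guess the order in which the ends of the further edges occur on these paths. All remaining requirements then have one form: one of certain ends must lie in a given subtree of $K_0$. We meet them by sliding the ends away from the root of $K_0$. Since directions come from $K_0$ and not from the unknown tree, no normalization is needed.

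Several ideas are borrowed. Compact representations, the outline of Lemma 4, the removal of proper interval components, and the plan of guessing a template and completing it greedily all come from [6]. Separators lying in exactly two maximal cliques are familiar from the study of graphs with a unique clique tree [11]. Our greedy rule is a case of the propagation that solves Horn formulas and max-closed constraints [9]. The proof itself relies only on the classical facts about chordal graphs stated in Section 2.

## 2 Preliminaries

**General Notation.** We write $[n]=\{1,\dots,n\}$. The graph $G$ has *vertices*, while trees have *nodes*. A node of degree at least three is a *branching node*.

**Representations.** A tree $K$ *represents* $G$ with *models* $M_v\subseteq V(K)$, $v\in V(G)$, if the models are nonempty and connected, and distinct vertices are adjacent exactly when their models meet. The representation is *proper* if $M_u\not\subseteq M_v$ for all distinct $u,v$. A *proper $T$-representation* is a proper representation on a subdivision of $T$. The *bag* of a node $x$ is $V_x=\{v: x\in M_v\}$, and the *label* of an edge $e=xy$ is $V_e=V_x\cap V_y$. If $y$ lies on the path from $x$ to $z$, then $V_x\cap V_z\subseteq V_y$.

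**Chordal Graphs and Clique Trees.** Every bag is a clique, and by the Helly property of subtrees every clique is contained in a bag. A graph is represented by some tree if and only if it is chordal. It then has at most $n$ maximal cliques and a *clique tree*, that is, a representation whose bags are the maximal cliques, each occurring once [8]. Testing chordality and computing a clique tree take linear time [4, 13].

**Shapes of Trees.** Let $K^\circ$ be the tree obtained from $K$ by suppressing all nodes of degree two. We say that $K$ *fits* $T$ if $K^\circ$ is isomorphic to a tree obtained from $T$ by contracting edges. This can be tested by trying all $2^{t-1}$ edge sets of $T$. Suppressing a node is a contraction, so every subdivision of $T$ fits $T$.

**Observation 2.** *Let $K$ fit $T$.*

1. *$K$ has at most $t$ leaves, and fewer than $2t$ of its edges have an end of degree other than two.*
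2. *Contracting an edge between two non-leaves of $K$ gives a tree that fits $T$.*
3. *A proper representation on $K$ can be turned into a proper $T$-representation.*

*Proof.* (1) The nodes of degree other than two are the nodes of $K^\circ$, with the same degrees, and $K^\circ$ has at most $t$ nodes.

(2) If an end of the edge has degree two, then $K^\circ$ does not change. Otherwise the edge joins two branching nodes, and it is contracted in $K^\circ$ as well.

(3) Each node $z$ of $K^\circ$ arises by contracting a subtree $T_z$ of $T$. In $K$, replace $z$ by $T_z$, attaching the subdivided edges at the nodes prescribed by $T$. This gives a subdivision of $T$. Replace $z$ by all nodes of $T_z$ in each model containing it. Connectivity, intersections, and containments of models are unchanged. ∎

## 3 Compact Representations

From now on $G$ is nonempty and chordal, and $t\ge2$. Let $X$ consist of the maximal cliques of $G$ and $t$ additional *blank* nodes, so that $3\le |X|\le n+t$. The bag of a clique is the clique itself, and the bag of a blank node is empty. For a tree with node set $X$ we always use the models $M_v=\{x\in X: v\in V_x\}$. Such a tree represents $G$ exactly when all these sets are connected in it.

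In any representation, we say that $u$ *escapes* $v$ at an edge $e$ if $e$ has an end in $M_u$ and $v\notin V_e$. The following is a variant of the definition in [6].

**Definition 3.** A *compact representation* is a tree with node set $X$ that fits $T$ and in which

- **(C1)** every $M_v$ is connected,
- **(C2)** every leaf is blank, and
- **(C3)** for all distinct vertices $u,v$, the vertex $u$ escapes $v$ at some edge.

**Lemma 4.** *$G$ is a proper $T$-graph if and only if it has a compact representation. From a compact representation, a proper $T$-representation can be computed in $2^{O(t)}\cdot n^3$ time.*

*Proof.* (⇒) Take a proper $T$-representation and attach to each leaf a new node with an empty bag. The tree fits $T$. It satisfies (C3), since $u$ escapes $v$ at any edge incident with a node of $M_u\setminus M_v$.

While there are adjacent non-leaves $x,y$ with $V_x\subseteq V_y$, contract $xy$ to a node with bag $V_y$. The tree still represents $G$, has the same leaves, and fits $T$ by Observation 2(2). Every other edge keeps its label, because $V_b\cap V_x=V_b\cap V_y$ for each neighbor $b\ne y$ of $x$. So escapes at other edges survive. Suppose that $u$ escaped $v$ at $xy$. Then $u\in V_y$ and $v\notin V_x$. The non-leaf $x$ has another edge, whose label is contained in $V_x$, and $u$ escapes $v$ at that edge after the contraction. Thus (C3) is preserved.

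When the process stops, no non-leaf $x$ has its bag contained in that of another non-leaf $z$. Otherwise $V_x$ would also be contained in the bag of the next node on the path to $z$. As every clique lies in a bag, the bags of the non-leaves are the maximal cliques, each occurring once. There are at most $t$ leaves, all with empty bags. Prolong one of them by a path until exactly $t$ nodes have empty bags. The result is a compact representation.

(⇐) Root a compact representation at a leaf. List the vertices by non-increasing $|M_v|$ twice, breaking ties first by a fixed order and then by its reverse. Let $\alpha(v),\beta(v)\in[n]$ be the positions of $v$ in the two lists. Subdivide every edge $2n$ times, and extend each $M_v$ to a connected set $M'_v$ as follows.

- On an edge with both ends in $M_v$, add all new nodes.
- On an edge $xy$ with $x\in M_v$ and $y\notin M_v$, add the $\alpha(v)$ new nodes nearest to $x$ if $y$ is the parent of $x$. Add the $\beta(v)$ nearest ones if $y$ is a child of $x$.

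Every extended model that contains a new node also contains the nearer end of its edge. Hence no new intersections arise.

We show that $M'_u\not\subseteq M'_v$ for $u\ne v$. This is clear if $M_u\not\subseteq M_v$. If $M_u\subsetneq M_v$, then $u$ comes after $v$ in both lists. An edge at which $u$ escapes $v$ has one end in both models and the other end in neither, so $M'_u$ reaches further along it than $M'_v$. If $M_u=M_v$, then $u$ comes after $v$ in one of the lists. By (C2) this common model contains no leaf, so some edge leaves it towards a parent and some edge leaves it towards a child. Along one of these, $M'_u$ reaches further than $M'_v$.

We have a proper representation on a tree with $O(n|X|)$ nodes that fits $T$. Observation 2(3) completes the construction within the stated time. ∎

## 4 Searching for a Compact Representation

In this section we prove Theorem 1. We assume that $G$ has at most $t$ components, and remove this assumption in the final proof.

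### 4.1 Forced Edges: Paths Common to All Clique Trees

A pair of distinct nodes $x,y\in X$ is *forced* if no third node of $X$ has a bag containing $V_x\cap V_y$. In a tree on $X$ that satisfies (C1), every bag on the path from $x$ to $y$ contains $V_x\cap V_y$. Hence **every forced pair is an edge of every such tree**. Since $|X|\ge3$, no forced pair contains a blank node.

**Lemma 5.** *In a compact representation, fewer than $4t$ edges are not forced.*

*Proof.* By Observation 2(1), fewer than $2t$ edges have an end of degree other than two.

Fewer than $2t$ edges have an empty label. Indeed, deleting these edges leaves subtrees such that all models of any one component of $G$ lie in a single subtree. So at most $t$ of the subtrees contain a clique, and at most $t$ consist of blank nodes.

It remains to show that an edge $xy$ is forced if both ends have degree two and its label $S$ is nonempty. Let $z$ be the other neighbor of $y$, and suppose that $S\subseteq V_z$. Then $V_y$ and $V_z$ are distinct maximal cliques, so there is a vertex $u\in V_y\setminus V_z$. As $u\notin S$, we also have $u\notin V_x$, and therefore $M_u=\{y\}$. A vertex $v\in S$ lies in the labels of both edges at $y$. So $u$ does not escape $v$, contrary to (C3).

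Thus $S\not\subseteq V_z$, and the same holds for the other neighbor of $x$. The nodes whose bags contain $S$ form a subtree, so they are just $x$ and $y$. ∎

Let $K_0$ be any clique tree of $G$ with the blank nodes attached as leaves, and root it arbitrarily. It satisfies (C1), so it contains all forced pairs. For every node that is joined to a child by a forced edge, select one such edge. Let $L$ be the forest on $X$ formed by the selected edges. Its components $Q_1,\dots,Q_s$ are descending paths of $K_0$, possibly single nodes. We call them *segments*. Each blank node is a segment by itself.

**Lemma 6.** *If a compact representation $K$ exists, then $K$ contains $L$ and $s\le 8t$.*

*Proof.* The edges of $L$ are forced, so they lie in $K$. Let $x$ be the bottom node of a segment. If $x$ is blank, it lies in no forced pair. Otherwise it has degree at least two in $K$ by (C2), but lies in at most one forced pair, the one with its parent in $K_0$. In both cases $x$ is an end of an edge of $K$ that is not forced. By Lemma 5 there are at most $8t$ such ends. ∎

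The algorithm rejects if $s>8t$, so assume $s\le8t$. We identify $X$ with $\{1,\dots,|X|\}$ by listing $Q_1,\dots,Q_s$ in turn, each from top to bottom.

### 4.2 Templates: Fixing the Shape

We have to add $s-1$ edges to $L$. A template records the order in which their ends, together with the ends of the segments, occur along the segments.

**Definition 7.** Let $r\le4s$, let $\sigma\colon[r]\to[s]$ be a non-decreasing surjection, and let $\Lambda$ be a set of $s-1$ two-element subsets of $[r]$, called *links*. Let $H$ be the graph on $[r]$ whose edges are the links and the pairs $\{i,i+1\}$ with $\sigma(i)=\sigma(i+1)$. Then $(\sigma,\Lambda)$ is a *template* if $H$ is a tree that fits $T$ and, for every leaf $i$ of $H$, the segment $Q_{\sigma(i)}$ is a blank node.

A *placement* is a sequence $p$ of nodes $p_1<\dots<p_r$ with $p_i\in Q_{\sigma(i)}$ for all $i$. The graph $K(p)$ is obtained from $L$ by adding the edge $p_ip_j$ for every link $\{i,j\}$.

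Since $r\le32t$, there are $2^{O(t\log t)}$ choices of $r$, $\sigma$, and $\Lambda$. Each can be tested for being a template in $2^{O(t)}$ time.

Fix a template. Deleting a link $e$ splits $H$ into two parts, and each set $\sigma^{-1}(k)$ lies within one part. This divides the segments, and hence $X$, into two *sides*. Put

$$W_e=\{v\in V(G): M_v\text{ meets both sides of }e\},\qquad I_v=\bigcup\{e\in\Lambda: v\notin W_e\}.$$

These sets do not depend on a placement.

A *demand* is a pair $(M,I)$, where $M$ is a nonempty connected node set of $K_0$ and $I\subseteq[r]$. A placement *meets* it if $p_i\in M$ for some $i\in I$. The demands of the template are:

- **(D1)** $(\{x\},[r])$, for every end $x$ of a segment;
- **(D2)** $(M_v,\{i\})$, for every link $e$, every $i\in e$, and every $v\in W_e$;
- **(D3)** $(M_u,I_v)$, for all distinct $u,v$ such that $u$ escapes $v$ at no edge of $L$.

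A placement is *feasible* if it meets all of them.

**Lemma 8.** *If $p$ is a feasible placement of a template, then $K(p)$ is a compact representation. Conversely, if a compact representation exists, then some template has a feasible placement.*

*Proof.* Let $p$ be a placement that meets (D1). The nodes $p_i$ include the ends of all segments and of all added edges, so $K(p)$ is a subdivision of $H$, with $p_i$ in the role of $i$. Hence $K(p)$ is a tree that fits $T$ and satisfies (C2). The edge added for a link $e$ separates the two sides of $e$.

*(C1) is equivalent to (D2).* If $M_v$ is connected and meets both sides of $e$, then it contains both ends of the edge added for $e$. Conversely, assume (D2) and consider the path of $K(p)$ between two nodes of $M_v$. Every added edge on it belongs to a link $e$ with $v\in W_e$, so both its ends lie in $M_v$. Deleting these edges from the path leaves subpaths of segments whose ends lie in $M_v$. They are paths of $K_0$, where $M_v$ is connected, so they lie in $M_v$.

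*Given (D2), (C3) is equivalent to (D3).* The edge added for $e$ has label exactly $W_e$. The label contains $W_e$ by (D2), and it is contained in $W_e$ because the two ends lie on different sides. Thus $u$ escapes $v$ at an added edge if and only if $p$ meets $(M_u,I_v)$. Escapes at edges of $L$ do not depend on $p$.

This proves the first statement. For the second, let $K$ be a compact representation. By Lemma 6 it consists of $L$ and $s-1$ further edges. List the ends of these edges and of the segments as $p_1<\dots<p_r$, so that $r\le4s$. Let $\sigma(i)$ be the index of the segment of $p_i$, and let $\Lambda$ record the further edges. Then $K$ is a subdivision of $H$, so $(\sigma,\Lambda)$ is a template. Moreover, $K=K(p)$ and $p$ meets (D1). By the two equivalences, $p$ is feasible. ∎

### 4.3 Greedy Placement: Meeting the Demands

**Lemma 9.** *Given a template, one can find a feasible placement, or conclude that there is none, in $t^{O(1)}\cdot n^3$ time.*

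*Proof.* Start with each $p_i$ at the top node of $Q_{\sigma(i)}$. Until $p$ is a feasible placement, choose an index $j$ as follows and increase $p_j$ by one.

1. If $p$ is not strictly increasing, choose $j$ with $p_{j-1}\ge p_j$.
2. Otherwise take a demand $(M,I)$ that is not met, and let $m$ be the node of $M$ closest to the root of $K_0$. Choose the largest $j\in I$ with $p_j<m$.

Report failure if rule 2 finds no index or if $p_j$ leaves its segment.

Suppose that a feasible placement $q$ exists. We claim that $p_i\le q_i$ for all $i$ throughout, and that the procedure does not fail. The inequalities hold at the start. It suffices to show that, while they hold, the index $j$ exists and satisfies $p_j<q_j$.

Under rule 1 we have $p_j\le p_{j-1}\le q_{j-1}<q_j$.

Under rule 2 there is an $i\in I$ with $q_i\in M$, whereas $p_i\notin M$. The nodes $p_i\le q_i$ lie in the same segment, so $p_i$ is an ancestor of $q_i$ in $K_0$. The node $m$ is also an ancestor of $q_i$, possibly $q_i$ itself, and the path from $m$ to $q_i$ lies in $M$. Therefore $p_i$ is strictly above $m$. So $m$ lies in that same segment and $p_i<m\le q_i$. Consequently $j$ exists, $j\ge i$, and

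$$p_j<m\le q_i\le q_j .$$

This proves the claim.

There are $O(tn^2)$ demands. They can be computed, together with their nodes $m$, in $t^{O(1)}\cdot n^3$ time. The procedure makes at most $r|X|=O(t^2n)$ increments. With a table of the relation $x\in M_v$, checking one demand takes $O(r)$ time. The time bound follows. ∎

We can now assemble the algorithm.

**Theorem 1 (restated).** *Given a graph $G$ on $n$ vertices and a tree $T$ on $t$ nodes, one can decide in $2^{O(t\log t)}\cdot n^3$ time whether $G$ is a proper $T$-graph and, if it is, construct a proper $T$-representation.*

*Proof.* The empty graph needs no models, and for $t=1$ the answer is yes exactly when $n\le1$. So let $G$ be nonempty and $t\ge2$. Reject if $G$ is not chordal.

Suppose first that $G$ has at most $t$ components. Compute $K_0$, and find its forced edges by comparing each label with each bag, in $O(|X|^2n)$ time. Form the segments and reject if $s>8t$. Otherwise apply Lemma 9 to every template. By Lemmas 4, 6, and 8, the graph $G$ is a proper $T$-graph if and only if a feasible placement $p$ is found. In that case Lemma 4 turns $K(p)$ into a proper $T$-representation. The total time is $2^{O(t\log t)}\cdot n^3$.

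For general $G$, run this algorithm on each component with $K_2$ in place of $T$. This takes $O(n^3)$ time in total. Delete the components that are proper $K_2$-graphs, and call the remaining graph $G'$. A proper $T$-representation of $G$ restricts to one of $G'$. Conversely, one of $G'$ extends to $G$: prolong a leaf by a path and place the deleted components on it, one after another.

In a proper $T$-representation of $G'$, the models of each component cover a subtree. This subtree contains a branching node, since otherwise it would be a path and the component would have been deleted. These subtrees are disjoint. Hence we reject if $G'$ has more than $t$ components, and otherwise apply the previous cases to $G'$. ∎

## 5 Concluding Remarks and Open Problems

The *proper leafage* of a chordal graph is the least number of leaves of a tree that properly represents it [12]. It was observed in [6] that computing it is fixed-parameter tractable. A tree with $\ell\ge2$ leaves is a subdivision of a tree with fewer than $2\ell$ nodes, and there are $2^{O(\ell\log\ell)}$ such trees. Trying $\ell=2,3,\dots$ in Theorem 1 gives the following bound.

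**Corollary 10.** *The proper leafage $\ell$ of a chordal graph with $n\ge2$ vertices can be computed in $2^{O(\ell\log\ell)}\cdot n^3$ time.*

The factor $2^{O(t\log t)}$ in Theorem 1 comes only from listing the templates, and it would be interesting to reduce it to $2^{O(t)}$. Chaplick et al. [6] also ask whether recognizing $T$-graphs without the properness condition is fixed-parameter tractable. Our argument does not answer this, because Lemma 5 needs (C3): the star $K_{1,k}$ with $k\ge3$ is an interval graph and has no forced pair.
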